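\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=purple,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ExpEq}{\mathsf{ExpEq}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lo}[2]{{}^{#1}{#2}}

\title{A short proof of the characterization of wreath products\\
with decidable knapsack problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergstr\"a{\ss}er, Ganardi, and Zetzsche determined when the knapsack problem
of a wreath product $G\wr H$ is decidable. For non-trivial $G$ and infinite
$H$, this happens exactly when systems of exponent equations can be decided
in $G$ and the intersection knapsack problem can be decided in $H$, where the
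positive version of the latter is the relevant one if $G$ is abelian.

We give a short and self-contained proof of this theorem. Its harder
direction was originally proved with patterns of high periodic complexity
along a single cyclic subgroup of $H$. We use a greedily chosen set of points
in general position instead. By B.~H.~Neumann's covering lemma such a set
exists unless $H$ is virtually cyclic, and in that case intersection knapsack
is decidable outright. For the other direction, one cutting argument covers
abelian and non-abelian $G$ together.
\end{abstract}

\section{Introduction}

\paragraph{The knapsack problem}
Given elements $g_1,\ldots,g_n,g$ of a finitely generated group $G$, are
there $x_1,\ldots,x_n\in\N$ with $g_1^{x_1}\cdots g_n^{x_n}=g$? This question,
written $\KP(G)$, goes back to Myasnikov, Nikolaev, and Ushakov~\cite{MNU15}.
It is decidable in hyperbolic groups~\cite{MNU15} and in the discrete
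Heisenberg group, but undecidable in large direct powers of the
latter~\cite{KLZ16}. See~\cite{Loh24} for a survey.

\paragraph{Wreath products}
A word over $G\wr H$ moves a cursor through $H$ and multiplies elements of
$G$ onto the points that it passes. The word is trivial if the cursor returns
and all these elements cancel. Thus knapsack in $G\wr H$ involves the way in
which a walk in $H$ meets itself.

Ganardi, K\"onig, Lohrey, and Zetzsche~\cite{GKLZ18} treated the case in which
knapsack equations over $H$ have effectively semilinear solution sets. For
infinite $H$ of this kind, $\KP(G\wr H)$ is decidable exactly if $\ExpEq(G)$,
the solvability of systems of exponent equations over $G$, is decidable.
Figelius, Ganardi, Lohrey, and Zetzsche~\cite{FGLZ20} went on to study
complexity. Decidability for arbitrary $H$ was settled by Bergstr\"a{\ss}er,
Ganardi, and Zetzsche~\cite{BGZ21}. Their criterion uses the
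\emph{intersection knapsack problem} $\KP^\pm(H)$, in which a solution must
also make specified points of the walk coincide (\emph{loop constraints}) and
keep specified parts of it apart (\emph{disjointness constraints}). The
\emph{positive} version $\KP^+(H)$ has loop constraints only.

\paragraph{Contribution}
We give a simpler proof of the main theorem of~\cite{BGZ21}, stated below as
Theorem~\ref{thm:main}, in its full generality. The only results that we use
without proof are Neumann's covering lemma and the decidability of Presburger
arithmetic.

\paragraph{Ingredients}
The main change concerns the ``only if'' direction. As in~\cite{BGZ21}, we
test a loop constraint by placing a pattern and removing it later, and we
test a disjointness constraint by several shifted commutators. The difficulty
is that these tests can cancel each other. In~\cite{BGZ21}, all patterns and
shifts lie in one subgroup $\langle t\rangle$ of $H$, so that a progression
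parallel to $t$ may overlap a pattern in many points. This is overcome there
by constructing words of high \emph{periodic complexity}, by
\emph{orthogonalizing} the instance, and by isolating a class of \emph{tame}
elements.

We observe that a common direction is unavoidable only when $H$ is virtually
cyclic, and that no reduction is needed for such $H$. In every other group we
can pick points one after another, each outside $TT^{-1}CT$, where $T$ holds
the earlier points and $C$ is the union of the cyclic subgroups in the input.
This is a variant of the greedy construction of Sidon sets~\cite{MC44}
(see~\cite{BS85} for Sidon sets in general groups). With patterns and shifts
taken from these points, a pattern meets each progression at most once and
each other pattern at most twice. Counting points then replaces all three
notions above.

For the ``if'' direction we keep the idea, used in~\cite{BGZ21} and building
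on~\cite{GKLZ18,FGLZ20}, of cutting progressions into pieces that are equal
or disjoint. Here the gain comes from cutting only once, with single points
treated as progressions. This removes the intermediate hybrid and modified
knapsack problems of~\cite{BGZ21} and the iterative elimination of stacking
atoms.

\section{Preliminaries}

\paragraph{Knapsack problems}
Elements of a finitely generated (f.g.) group $\Gamma$ are given as words. We
put $[i,j]=\{i,\ldots,j\}$ for integers $i,j$, and $g^*=\{g^k\mid k\in\N\}$
for $g\in\Gamma$. An \emph{exponent expression} is a product
$E=e_1\cdots e_n$ of \emph{atoms}, each of which is a \emph{constant} $g_i$
or a \emph{power} $g_i^{x_i}$ with a variable $x_i$. A \emph{valuation} $\nu$
gives the variables values in $\N$, and it \emph{solves} $E$ if $\nu(E)=1$.
The problem $\ExpEq(\Gamma)$ asks whether finitely many exponent expressions
have a common solution. If no variable is repeated in $E$, then $E$ is a
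\emph{knapsack expression}, and $\KP(\Gamma)$ asks whether such an expression
has a solution. Moving the constants to the right by conjugation gives the
form used in the introduction.

Two elements $g,h$ of infinite order are \emph{commensurable} if
$\langle g\rangle\cap\langle h\rangle\ne\{1\}$. This is an equivalence
relation, and finitely many commensurable elements have a non-trivial common
power. If $\KP(\Gamma)$ is decidable, then we can decide the word problem,
membership in $h^*$ and $\langle h\rangle$, finiteness of order (using
$hh^x$), and commensurability (using $gg^x(h^{\pm1})^y$). The corresponding
exponents can then be found by search.

When an algorithm \emph{guesses} something, it runs through a computable
finite list of cases and accepts if one of them is accepted.

\paragraph{Wreath products}
Let $G^{(H)}$ be the group of maps $f\colon H\to G$ whose support
$\{z\mid f(z)\ne1\}$ is finite, and let $(\lo{h}{f})(z)=f(h^{-1}z)$. The group
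$G\wr H$ consists of the pairs $(f,h)\in G^{(H)}\times H$ with the product
$(f,h)(f',h')=(f\cdot\lo{h}{f'},hh')$. It contains $G^{(H)}$ and $H$ as
subgroups. For $u=(f,h)$ we call $\tau(u)=f$ the \emph{labeling} and
$\sigma(u)=h$ the \emph{cursor}, and $\supp(u)$ is the support of $f$. Both
$\sigma(u)$ and $\tau(u)$ are computable if $G$ and $H$ have decidable word
problems. By induction,
\begin{equation}\label{eq:tau}
  \tau(u_1\cdots u_n)=\prod_{i=1}^n\lo{p_{i-1}}{\tau(u_i)},
  \qquad\text{where } p_i=\sigma(u_1\cdots u_i).
\end{equation}
For $c\in G$ and finite $P\subseteq H$, let $\lo{P}{c}\in G^{(H)}$ have the
value $c$ on $P$ and $1$ elsewhere. We write $\lo{z}{c}$ if $P=\{z\}$. If the
cursor is at $p$, then the factor $\lo{P}{c}$ contributes $\lo{pP}{c}$
to~\eqref{eq:tau}, and we say that it \emph{places $c$ on $pP$}.

\paragraph{Groups}
We write $[a,b]=aba^{-1}b^{-1}$. A group is \emph{virtually cyclic} if it has
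a cyclic subgroup of finite index. We use two classical facts.
\emph{Neumann's lemma}~\cite[Lemma~4.1]{Neu54} says that if a group is the
union of finitely many cosets of subgroups, then one of these subgroups has
finite index. \emph{Presburger's theorem}~\cite{Pre29} says that the
first-order theory of $(\Z,+,<,0,1)$ is decidable.

\section{Main result}

Let $E=e_1\cdots e_n$ be a knapsack expression over $H$ and let $\nu$ be a
valuation. The \emph{positions} of $E$ are $p_i=\nu(e_1\cdots e_i)$ for
$i\in[0,n]$. The \emph{trace} of the $i$-th atom is
\[
  P_i=\{p_{i-1}h_i^k\mid k\in[0,\nu(x_i)]\}\ \text{ if } e_i=h_i^{x_i},
  \qquad
  P_i=\{p_{i-1},p_i\}\ \text{ if $e_i$ is a constant.}
\]
The problem $\KP^\pm(H)$ of~\cite{BGZ21} reads as follows.
\begin{description}
\item[Given] $E$, loop constraints $L\subseteq[0,n]^2$, and disjointness
  constraints $D\subseteq[1,n]^2$.
\item[Question] Does some valuation satisfy $p_n=1$, $p_i=p_j$ for all
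  $(i,j)\in L$, and $P_i\cap P_j=\emptyset$ for all $(i,j)\in D$?
\end{description}
The instances with $D=\emptyset$ form the problem $\KP^+(H)$.

\begin{theorem}[Bergstr\"a{\ss}er, Ganardi, Zetzsche~\cite{BGZ21}]
\label{thm:main}
For a non-trivial f.g.\ group $G$ and an infinite f.g.\ group $H$, the problem
$\KP(G\wr H)$ is decidable if and only if $\ExpEq(G)$ is decidable and one of
the following holds:
\begin{enumerate}
\item $G$ is abelian and $\KP^+(H)$ is decidable;
\item $G$ is non-abelian and $\KP^\pm(H)$ is decidable.
\end{enumerate}
\end{theorem}

The two directions are proved in Sections~\ref{sec:if} and~\ref{sec:onlyif}.
Three routine lemmas, each with a one-paragraph proof, are proved in the
appendix.

\section{From wreath products to intersection knapsack}\label{sec:if}

This section proves the ``if'' direction. Its hypotheses imply that $\KP(H)$
and the word problem of $G$ are decidable.

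\paragraph{Diagrams}
Let $t\in H$ be trivial or of infinite order, and let $w=vt^k$ with $k\in\N$.
The \emph{segment} with \emph{start} $v$, \emph{end} $w$, and \emph{period}
$t$ is $[v,w]_t=\{v,vt,\ldots,vt^k\}$. As a set, it equals its
\emph{reversal} $[w,v]_{t^{-1}}$.

A \emph{diagram} has finitely many unknowns that range over $H$. Its
\emph{terms} have the form $zg$ with an unknown $z$ and a constant $g\in H$.
It imposes finitely many conditions of two kinds on terms.
\begin{itemize}
\item A \emph{positive} condition is $w\in vt^*$, where $t$ is trivial or of
  infinite order. For $t=1$ this is the equation $v=w$.
\item A \emph{negative} condition is $[v,w]_t\cap[v',w']_{t'}=\emptyset$,
  where $w\in vt^*$ and $w'\in v't'^*$ are among the positive conditions.
\end{itemize}
We require that any two unknowns are linked by a chain of positive
conditions. Multiplying all unknowns on the left by the same element
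preserves solutions. A closed walk through the conditions gives the following
special case of the logical reformulation of intersection knapsack
in~\cite{BGZ21} (see Appendix~\ref{app:if}).

\begin{lemma}\label{lem:diagram}
Solvability of diagrams reduces to $\KP^\pm(H)$. For diagrams without
negative conditions, it reduces to $\KP^+(H)$.
\end{lemma}

\paragraph{Normalization}
Let $E$ be a knapsack expression over $G\wr H$. If $u^x$ is a power in $E$
such that $h=\sigma(u)$ has infinite order, then we call the elements
$s^{-1}hs$ with $s\in\supp(u)$ \emph{directions}. Compute a non-trivial common
power for each commensurability class of directions, and let $\Pi$ consist of
these powers and $1$. Then
\begin{equation}\label{eq:pi}
  \langle t\rangle\cap\langle t'\rangle=\{1\}
  \qquad\text{for distinct } t,t'\in\Pi,
\end{equation}
and for each direction $g$ we have a number $\delta_g\ge1$ such that
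$g^{\delta_g}$ or $g^{-\delta_g}$ is in $\Pi$. Let $M\ge1$ be a common multiple
of all $\delta_g$ and of all finite orders of elements $\sigma(u)$ with $u^x$
in $E$.

Each natural number has the form $\rho$ or $\rho+M(x+1)$ with
$\rho\in[0,M-1]$ and $x\in\N$. We guess $\rho$ and the form for every
exponent. After that, $E=e_1\cdots e_n$ where each factor $e_i$ is
\begin{itemize}
\item[(A)] a constant $u$, or
\item[(B)] a power $u^x$ with $\sigma(u)=1$, or
\item[(C)] a power $u^{M(x+1)}$, where $u$ is one of the original bases and
  $\sigma(u)$ has infinite order.
\end{itemize}

\begin{lemma}\label{lem:segments}
One can compute a diagram $\Delta$ without negative conditions and, for $j$
in some range $[1,N]$, atoms $c_j$ over $G$, periods $t_j\in\Pi$, and terms
$v_j,w_j$ with the following properties. Every solution of $\Delta$ satisfies
$w_j\in v_jt_j^*$. Moreover, $E$ is solvable if and only if there are a
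solution of $\Delta$ and a valuation $\nu$ of the variables in the $c_j$ with
\begin{equation}\label{eq:segments}
  \prod_{j=1}^N\lo{Q_j}{\nu(c_j)}=1,\qquad\text{where } Q_j=[v_j,w_j]_{t_j}.
\end{equation}
\end{lemma}

\begin{proof}
The unknowns of $\Delta$ are $p_0,\ldots,p_n$. We impose $p_n=p_0$. For a
factor $e_i$ with $h=\sigma(u)$, we impose $p_i=p_{i-1}h$ in cases (A) and
(B), and $p_i\in p_{i-1}h^M(h^M)^*$ in case (C). Both $\Delta$
and~\eqref{eq:segments} are invariant under left translation, so we may take
$p_0=1$. Then the solutions of $\Delta$ are exactly the sequences of cursor
positions of the valuations $\nu$ with $\sigma(\nu(E))=1$. The variables of
type (B) have no influence on these positions. By~\eqref{eq:tau}, it remains
to write each $\lo{p_{i-1}}{\tau(\nu(e_i))}$ as a product of the form
in~\eqref{eq:segments}, using only variables of type (B) in the $c_j$.

In cases (A) and (B) we take, for each $s\in\supp(u)$, the one-point segment
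$[p_{i-1}s,p_{i-1}s]_1$ with the atom $\tau(u)(s)$ or $\tau(u)(s)^x$,
respectively.

In case (C), let $\ell=M(\nu(x)+1)$. For $k=0,\ldots,\ell-1$ in turn, a copy
of $u$ places $\tau(u)(s)$ on $p_{i-1}h^ks$ for every $s\in\supp(u)$. As
in~\cite{GKLZ18}, we order $\supp(u)$ linearly so that $s$ precedes $s'$
whenever $s\in hh^*s'$. This is possible because $h$ has infinite order. If
$p_{i-1}h^ks=p_{i-1}h^{k'}s'$ with $k<k'$, then $s$ precedes $s'$. Hence every
point receives its factors in the order of $\supp(u)$, and
\[
  \lo{p_{i-1}}{\tau(u^\ell)}
  =\prod_{s\in\supp(u)}\lo{A_s}{\bigl(\tau(u)(s)\bigr)},
  \qquad\text{where } A_s=\{p_{i-1}h^ks\mid k\in[0,\ell-1]\}.
\]
Fix $s$ and put $g=s^{-1}hs$ and $\delta=\delta_g$. We have
$p_{i-1}h^ks=p_{i-1}sg^k$ and $p_is=p_{i-1}sg^\ell$, and $\delta$ divides
$\ell$. So $A_s$ is the disjoint union of the segments
$[p_{i-1}sg^k,\,p_isg^{k-\delta}]_{g^\delta}$ for $k\in[0,\delta-1]$. These
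segments or their reversals have a period in $\Pi$, and we give each of them
the constant atom $\tau(u)(s)$.
\end{proof}

\paragraph{Cutting}
A \emph{cutting} of a segment $[v,w]_t$ is a sequence of segments
$[v_1,w_1]_t,\ldots,[v_l,w_l]_t$, called \emph{pieces}, with $v_1=v$,
$v_{k+1}=w_kt$, and $w_l=w$. For $t=1$ we require $l=1$. The pieces partition
the segment. By~\eqref{eq:pi}, two segments with distinct periods in $\Pi$
share at most one point. In particular, two segments with periods in $\Pi$
that have the same start and the same end are equal as sets.

\begin{lemma}\label{lem:cut}
Any $N$ segments with periods in $\Pi$ can be cut into at most $4N^2$ pieces
each, so that any two pieces are disjoint or have the same start and the same
end.
\end{lemma}

\begin{proof}
Call a point \emph{special} if it is the start or end of one of the segments,
or lies on two segments with distinct periods. There are at most
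$2N+\binom N2\le2N^2$ special points. Cut each segment into its special
points and the maximal runs of other points between them. A piece that is a
special point can only meet a piece consisting of the same point. If two runs
share a point $z$, then they have the same period $t$, since $z$ is not
special. So both runs consist of the points of $z\langle t\rangle$ strictly
between the nearest special points on either side of $z$.
\end{proof}

\paragraph{The reduction}
Take the data of Lemma~\ref{lem:segments}. We guess numbers $l_j\in[1,4N^2]$,
with $l_j=1$ if $t_j=1$, and an equivalence relation $\sim$ on the pairs
$(j,k)$ with $j\in[1,N]$ and $k\in[1,l_j]$. We extend $\Delta$ to a diagram
$\Delta_\sim$ by new unknowns $v_{jk},w_{jk}$ and the following conditions:
\begin{enumerate}
\item $w_{jk}\in v_{jk}t_j^*$, and the segments
  $Q_{jk}=[v_{jk},w_{jk}]_{t_j}$ for $k\in[1,l_j]$ form a cutting of $Q_j$;
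\item equivalent pieces have the same start and the same end;
\item if $G$ is non-abelian, then inequivalent pieces are disjoint.
\end{enumerate}
Only the last item uses negative conditions. For each class $X$ of $\sim$,
let $c_X=\prod_{(j,k)\in X}c_j$, with the factors in lexicographic order. Let
$\Sigma_\sim$ be the instance of $\ExpEq(G)$ that consists of all $c_X$.
Together with Lemma~\ref{lem:diagram}, the next lemma proves the ``if''
direction.

\begin{lemma}
$E$ is solvable if and only if, for some guess, both $\Delta_\sim$ and
$\Sigma_\sim$ are solvable.
\end{lemma}

\begin{proof}
In a solution of $\Delta_\sim$, all pieces of a class $X$ are the same set
$Q_X$. For every valuation $\nu$ we obtain
\begin{equation}\label{eq:regroup}
  \prod_j\lo{Q_j}{\nu(c_j)}=\prod_{(j,k)}\lo{Q_{jk}}{\nu(c_j)}
  =\prod_X\lo{Q_X}{\nu(c_X)}.
\end{equation}
Indeed, factors from different classes commute, either because $G$ is abelian
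or because their supports are disjoint. So a solution of $\Delta_\sim$ and a
solution of $\Sigma_\sim$ together satisfy~\eqref{eq:segments}.

Conversely, suppose that~\eqref{eq:segments} holds for a solution of $\Delta$
and a valuation $\nu$. Cut the $Q_j$ by Lemma~\ref{lem:cut}, and let $\sim$
relate the pieces with the same start and the same end. This solves
$\Delta_\sim$. The sets $Q_X$ are non-empty and pairwise disjoint,
so~\eqref{eq:regroup} gives $\nu(c_X)=1$ for every $X$.
\end{proof}

\section{From intersection knapsack to wreath products}\label{sec:onlyif}

We turn to the ``only if'' direction and assume that $\KP(G\wr H)$ is
decidable. Then so are $\KP(G)$ and $\KP(H)$, because $G$ and $H$ embed in
$G\wr H$. The following two lemmas are proved in Appendix~\ref{app:onlyif}.
The first is due to~\cite{GKLZ18}. The second is an instance of the remark
in~\cite{BGZ21} that Presburger arithmetic handles groups with effectively
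semilinear solution sets.

\begin{lemma}\label{lem:expeq}
$\ExpEq(G)$ is decidable.
\end{lemma}

\begin{lemma}\label{lem:cyclic}
If $H$ is virtually cyclic, then $\KP^\pm(H)$ is decidable.
\end{lemma}

From now on, $H$ is not virtually cyclic. Fix $a\in G\setminus\{1\}$. If $G$ is
non-abelian, choose $a$ together with an element $b$ such that $[a,b]\ne1$. We
have to decide an instance $(E,L,D)$ of $\KP^\pm(H)$ with $E=e_1\cdots e_n$,
$n\ge1$, and $D=\{(i_1,j_1),\ldots,(i_d,j_d)\}$. If $G$ is abelian, we only
need to treat $d=0$, and then $b$ will not occur.

\paragraph{Normalization}
If the base of a power has finite order, then reducing the exponent modulo
this order keeps all positions and can only shrink the trace. So we may guess
the value of such an exponent below the order. We also read a constant
$h\ne1$ as $h^1$ and the constant $1$ as $1^0$, which gives the correct traces.
Now each atom has the form $h_i^{x_i}$, where either $x_i$ is a variable and
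$h_i$ has infinite order, or $x_i$ is a fixed number smaller than the order
of $h_i$. In both cases, the points $p_{i-1},p_{i-1}h_i,\ldots,p_i$ of the
trace $P_i$ are pairwise distinct.

\paragraph{Points in general position}
The next lemma supplies all the shifts and patterns that we need.

\begin{lemma}\label{lem:generic}
One can compute sets $R_1,\ldots,R_{d+1}\subseteq H$ of any prescribed finite
sizes such that for all $g,g'\in H$, $i\in[1,n]$, and $k\in[1,d+1]$:
\begin{itemize}
\item[(i)] $|gR_k\cap g'\langle h_i\rangle R_l|\le1$ for every $l<k$;
\item[(ii)] the cosets $\langle h_i\rangle r$ with $r\in R_k$ are pairwise
  distinct;
\item[(iii)] $|gR_k\cap g'R_k|\le2$ if $g\ne g'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C=\langle h_1\rangle\cup\cdots\cup\langle h_n\rangle$. We choose the
elements one at a time, first those of $R_1$, then those of $R_2$, and so on.
If $T$ is the set of all elements chosen so far, then the next one is any
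\[
  y\notin TT^{-1}CT.
\]
The excluded set is a finite union of sets
$g\langle h_i\rangle g'=gg'\langle g'^{-1}h_ig'\rangle$. These are cosets of
cyclic subgroups, which have infinite index in $H$. By Neumann's lemma, $y$
exists, and we can find it because membership in these cosets is decidable.
The excluded set contains $T$, $CT$, and $TT^{-1}T$. Avoiding $T$ makes the
elements distinct, and avoiding $CT$ gives~(ii).

For (i), suppose that $gy=g'cr$ and $gy'=g'c'r'$, where $y,y'\in R_k$ are
distinct, $c,c'\in\langle h_i\rangle$, and $r,r'\in R_l$. Say $y$ was chosen
after $y'$, and let $T$ be the set of elements chosen before $y$. Then
$y=y'r'^{-1}(c'^{-1}c)r\in TT^{-1}CT$, a contradiction.

For (iii), let $f=g^{-1}g'\ne1$. We have to count the pairs
$(r,r')\in R_k\times R_k$ with $r=fr'$. Let $y$ be the latest element that
occurs in such a pair, and let $T$ be the set of elements chosen before $y$.
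Then $y\in fT\cup f^{-1}T$. A pair not containing $y$ would give
$f,f^{-1}\in TT^{-1}$ and hence $y\in TT^{-1}T$. So every pair is
$(y,f^{-1}y)$ or $(fy,y)$.
\end{proof}

We set
\[
  m=n\bigl(1+4d(n+d)\bigr),\qquad
  J=L\cup\{(\alpha-n,\alpha)\mid\alpha\in[n,m]\},\qquad
  K=m+4|J|,
\]
and apply Lemma~\ref{lem:generic} with $|R_1|=\cdots=|R_d|=n+d$ and
$|R_{d+1}|=K|J|+nm$. We write $S$ for $R_{d+1}$.

\paragraph{Expressing disjointness constraints}
For $i\in[1,n]$, $c\in G$, and $r\in H$, let $E_{i,c,r}$ be a copy of $E$ in
which $h_i^{x_i}$ is replaced by
\[
  (\lo{r}{c}\;h_i)^{x_i}\;\lo{r}{c}.
\]
This factor moves the cursor just as $h_i^{x_i}$ does. Starting at $p$, it
places $c$ once on each point $ph_i^kr$ with $k\in[0,x_i]$. We count it as one
\emph{step}, and each unchanged atom is a step as well. Following~\cite{BGZ21},
we form
\[
  \hat E=E\cdot\prod_{k=1}^d\ \prod_{r\in R_k}
  E_{i_k,a,r}\,E_{j_k,b,r}\,E_{i_k,a^{-1},r}\,E_{j_k,b^{-1},r},
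\]
with fresh variables in every copy. This is a knapsack expression over
$G\wr H$ with $m$ steps. Under any valuation, a step either places nothing or
places elements only inside one set $g\langle h_i\rangle R_l$ with $l\le d$.
So Lemma~\ref{lem:generic}(i) shows:
\begin{equation}\label{eq:step}
  \text{each step places an element on at most one point of each set } gS.
\end{equation}

Given a valuation $\mu$ of $\hat E$, let $q_\alpha$ be the cursor position
after $\alpha$ steps, and let $p_i$ and $P_i$ refer to the initial factor $E$.
Call $\mu$ \emph{synchronous} if $q_\alpha=q_\beta$ for all
$(\alpha,\beta)\in J$. Since every variable has a base of infinite order in
$E$, this says exactly that $\mu$ solves $(E,L,\emptyset)$ and gives each
copied variable the value of its original. In that case every $q_\alpha$ lies
in $\{p_1,\ldots,p_n\}$, we have $q_m=1$, and $E_{i,c,r}$ places $c$ on $P_ir$.
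Therefore a synchronous $\mu$ satisfies
\begin{equation}\label{eq:commutators}
  \mu(\hat E)=\prod_{k=1}^d\ \prod_{r\in R_k}\lo{Z_kr}{[a,b]},
  \qquad\text{where } Z_k=P_{i_k}\cap P_{j_k}.
\end{equation}

\paragraph{Expressing loop constraints}
A \emph{marking} is a family $\mathcal S=(S_\lambda)_{\lambda\in J}$ of pairwise
disjoint $K$-element subsets of $S$. We obtain $\hat E_{\mathcal S}$ from
$\hat E$ as follows. For each $\lambda=(\alpha,\beta)\in J$, insert the constant
$\lo{S_\lambda}{a}$ after the first $\alpha$ steps and the constant
$\lo{S_\lambda}{(a^{-1})}$ after the first $\beta$ steps. These two
\emph{markers} do not move the cursor. They place $a$ on $q_\alpha S_\lambda$
and $a^{-1}$ on $q_\beta S_\lambda$. As there are only finitely many markings,
the following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
$(E,L,D)$ is solvable if and only if $\hat E_{\mathcal S}$ is solvable for
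some marking $\mathcal S$.
\end{lemma}

\begin{proof}
Suppose that $(E,L,D)$ has a solution, and extend it to a synchronous
valuation $\mu$. All $Z_k$ are empty, so $\mu(\hat E)=1$
by~\eqref{eq:commutators}. Call $s\in S$ \emph{bad} if some step places an
element on one of the points $p_1s,\ldots,p_ns$. By~\eqref{eq:step}, at most
$nm$ elements are bad, so there is a marking $\mathcal S$ without bad
elements. For this marking, no point is touched by both a marker and a step.
The markers take values in the abelian group $\langle a\rangle$ and cancel in
pairs, because $\mu$ is synchronous. The steps cancel because
$\mu(\hat E)=1$. Hence $\mu(\hat E_{\mathcal S})=1$.

Conversely, let $\mu(\hat E_{\mathcal S})=1$. We first show that $\mu$ is
synchronous. Suppose that $q_\alpha\ne q_\beta$ for some
$\lambda=(\alpha,\beta)\in J$, and consider the marker that places $a$ on the
$K$ points of $q_\alpha S_\lambda$. Each of the other $2|J|-1$ markers acts on
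a set $qS_{\lambda'}$ with $q\ne q_\alpha$ or $\lambda'\ne\lambda$. If
$q=q_\alpha$, this set is disjoint from $q_\alpha S_\lambda$. Otherwise, the two
sets share at most two points by Lemma~\ref{lem:generic}(iii).
By~\eqref{eq:step}, the steps touch at most $m$ points of $q_\alpha S_\lambda$.
Since $2(2|J|-1)+m<K$, some point ends with the label $a\ne1$, a
contradiction.

Thus $\mu$ solves $(E,L,\emptyset)$, and it remains to show that all $Z_k$ are
empty. Otherwise, take the largest $k$ with $Z_k\ne\emptyset$, fix $z\in Z_k$,
and consider the $n+d$ points of $zR_k$. The markers act only inside
$p_1S\cup\cdots\cup p_nS$. By Lemma~\ref{lem:generic}(i), each $p_iS$ contains
at most one point of $zR_k$. The same holds for each $Z_lR_l$ with $l<k$,
because $Z_l$ lies in a left coset of $\langle h_{i_l}\rangle$. These are fewer
than $n+d$ sets, so some point $zr$ with $r\in R_k$ lies in none of them. No
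marker touches $zr$, so its label is given by~\eqref{eq:commutators}, where
only factors with index $k$ can contribute. If $zr\in Z_kr'$ with
$r'\in R_k$, then $r\in\langle h_{i_k}\rangle r'$, and so $r=r'$ by
Lemma~\ref{lem:generic}(ii). Hence the label of $zr$ is $[a,b]\ne1$, a
contradiction.
\end{proof}

\section{Conclusion}

The characterization of~\cite{BGZ21} follows from two elementary facts about
progressions in a group. They can be cut into boundedly many pieces that are
equal or disjoint, and, unless the group is virtually cyclic, there are
arbitrarily large sets in general position with respect to them. The
applications in~\cite{BGZ21} use the characterization only through its
statement, so they carry over unchanged. Our proof does not address the
question raised there of whether some group has decidable $\KP^+$ but
undecidable $\KP^\pm$.

\appendix

\section{Proofs from Section~\ref{sec:if}}\label{app:if}

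\begin{proof}[Proof of Lemma~\ref{lem:diagram}]
Form a graph whose vertices are the unknowns and the terms of the diagram.
Each term $zg$ gives an edge from $z$ to $zg$ with label $g$, and each positive
condition $w\in vt^*$ gives an edge from $v$ to $w$ with label $t^*$. Ignoring
directions, the graph is connected, so some closed walk traverses every edge.
Write down one atom per traversal: $g$ or $t^x$ for a forward traversal and
$g^{-1}$ or $(t^{-1})^x$ for a backward traversal, always with a fresh $x$. Let
$L$ consist of the pairs of times at which the walk is at the same vertex. For
each negative condition, put into $D$ the pair formed by the first traversals
of its two edges. A valuation that satisfies $L$ assigns a position to each
vertex, and these positions satisfy the positive conditions. Conversely, after
a left translation that moves the initial vertex to $1$, every solution of the
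positive conditions arises in this way. The trace of any traversal of the edge
for $w\in vt^*$ is $[v,w]_t$, so $D$ expresses exactly the negative conditions.
\end{proof}

\section{Proofs from Section~\ref{sec:onlyif}}\label{app:onlyif}

\begin{proof}[Proof of Lemma~\ref{lem:expeq}]
We follow~\cite{GKLZ18}. If $G$ is a torsion group, then it suffices to try
all exponents below a common multiple of the orders of the bases. Otherwise,
fix $c\in G$ of infinite order. Given expressions $E_1,\ldots,E_l$, rename the
variables so that none occurs twice, let $E_j$ act in the $j$-th coordinate of
$G^l$, and concatenate the expressions. For any two variables $x,x'$ that come
from the same original variable, add a coordinate in which the base of $x$ is
$c$, the base of $x'$ is $c^{-1}$, and all other atoms are trivial. This
coordinate enforces $x=x'$, so we obtain an equivalent knapsack expression over
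some $G^k$. Since $H$ is infinite and has a decidable word problem, we can
compute distinct $z_1,\ldots,z_k\in H$. The map
$(g_1,\ldots,g_k)\mapsto\lo{z_1}{g_1}\cdots\lo{z_k}{g_k}$ embeds $G^k$ in
$G\wr H$ and turns the expression into an instance of $\KP(G\wr H)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
The group $H$ has an infinite cyclic normal subgroup $\langle t\rangle$ of some
finite index $\kappa$. Write each element uniquely as $t^kf$, with $k\in\Z$ and
$f$ in a fixed finite transversal. Since $ftf^{-1}\in\{t,t^{-1}\}$,
multiplication is Presburger definable in these coordinates. Given $h\in H$, we
can compute $k$ with $h^\kappa=t^k$, and then $h^{\kappa y+\rho}=t^{ky}h^\rho$
for $\rho\in[0,\kappa-1]$. So the relation $z=h^x$ between $z\in H$ and
$x\in\N$ is effectively Presburger definable. It follows that the positions
$p_i$ and membership in the traces $P_i$ are definable from the exponents.
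Solvability of $(E,L,D)$ is therefore a Presburger sentence that we can compute
and decide.
\end{proof}

\end{document}
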